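\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newcommand{\Sph}{\mathbb{S}}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\varepsilon}
\newcommand{\rmd}{{\rm d}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\RRR}{{\rm R}}
\newcommand{\HHH}{{\rm H}}
\newcommand{\D}{{\rm D}}
\newcommand{\DD}{{\rm D}^2}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Mo}{M^\circ}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}{Remark}
\newtheorem{assumption}{Assumption}
\newtheorem{normalization}{Normalization}

\begin{document}

\title[A short proof of the Monotonicity-Rigidity Theorem]{A short proof of the Monotonicity-Rigidity Theorem\\ for static metrics with non-zero cosmological constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Monotonicity-Rigidity Theorem of Borghini and Mazzieri for static vacuum metrics, treating both signs of the cosmological constant at once. As those authors found in later work, its hypotheses force the solution to be de Sitter or anti-de Sitter. We derive this from the contracted Bianchi identity and two computations in geodesic polar coordinates. No conformal change, analyticity, exhaustion or Obata-type theorem is used. In an appendix we prove the monotonicity formulas without normalizing the potential, so that they also apply to solutions other than the two models.
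\end{abstract}

\maketitle

\noindent\textsc{MSC (2020): 53C21, 53C24, 35B50, 83C20.}

\section{Introduction}

In all that follows, $(M,g_0)$ is a smooth connected Riemannian manifold of dimension $n\geq3$, and $\Mo$ is its interior.

\subsection{Static Einstein system.}
Let $\ep=\pm1$ be the sign of the cosmological constant $\Lambda$. At the scale where $2\Lambda=\ep\,n(n-1)$, the static vacuum equations for a smooth potential $u$ are
\begin{equation}\label{eq:static}
u\,\Ric=\DD u+\ep\,n\,u\,g_0\,,\qquad \Delta u=-\ep\,n\,u\,,
\end{equation}
with $\D$ the Levi-Civita connection of $g_0$. We call $(M,g_0,u)$ a \emph{static solution} if \eqref{eq:static} holds, $u>0$ in $\Mo$, and
\begin{itemize}
\item for $\Lambda>0$, $M$ is compact with non-empty boundary and $u=0$ on $\pa M$;
\item for $\Lambda<0$, $M$ is non-compact without boundary and $u\to+\infty$ at infinity.
\end{itemize}
In both cases the map $u:\Mo\to(0,+\infty)$ is proper.

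Put $(c,s,\ell)=(\cos,\sin,\pi/2)$ if $\ep=1$, and $(c,s,\ell)=(\cosh,\sinh,+\infty)$ if $\ep=-1$. The \emph{model solution} is given in polar coordinates by
\begin{equation}\label{eq:model}
g_0=dr\otimes dr+s(r)^2g_{\Sph^{n-1}}\,,\qquad u=c(r)\,,\qquad 0\leq r<\ell\,,
\end{equation}
with the equator $r=\pi/2$ added when $\ep=1$. This is the \emph{de Sitter solution} on the hemisphere, or the \emph{anti-de Sitter solution} on hyperbolic space.

\subsection{Setting of the problem and statement of the main results.}
We use the notation
\[
w=\ep\,(1-u^2)-|\D u|^2\,,\qquad \rho=\sqrt{|1-u^2|}\,,\qquad P=|\D u|^2/\rho^2\,,
\]
and we also write $\rho$ for the value $\sqrt{|1-t^2|}$ of this function on a level set $\{u=t\}$. Following Borghini and Mazzieri~\cite{BM1}, we consider two conditions.

\begin{normalization}\label{norm}
If $\Lambda>0$, then $\max_Mu=1$. If $\Lambda<0$, then $\min_Mu=1$.
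\end{normalization}

\begin{assumption}\label{ass}
If $\Lambda>0$, then $|\D u|\leq1$ on $\pa M$, that is, $w\geq0$ on $\pa M$. If $\Lambda<0$, then $\liminf_{x\to\infty}w(x)\geq0$.
\end{assumption}

\begin{remark}\label{rem:cc}
For $\Lambda<0$, more is required in~\cite{BM1}. There, $M$ is the interior of a compact manifold with boundary $\pa_\infty M$, the function $1/\rho$ extends to a smooth defining function of $\pa_\infty M$, the metric $g=g_0/\rho^2$ extends to a smooth metric up to $\pa_\infty M$, and $w$ has a nonnegative limit at each point of $\pa_\infty M$. By compactness, these conditions imply Assumption~\ref{ass}. We need them only to state {\rm(v)} below.
\end{remark}

Let $I=[0,\max u)$ if $\Lambda>0$, and $I=(\min u,+\infty)$ if $\Lambda<0$. For $p\geq1$ and $t\in I$, set
\[
U_p(t)=\frac{1}{\rho^{\,n+p-1}}\int_{\{u=t\}}|\D u|^p\,\rmd\sigma\,.
\]
Let $\HHH$ be the mean curvature of the level sets with respect to $\nu=\D u/|\D u|$. By~\eqref{eq:static},
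\begin{equation}\label{eq:H}
\frac{|\D u|\,\HHH}{u}=\frac{\Delta u-\DD u(\nu,\nu)}{u}=-\Ric(\nu,\nu)\,,
\end{equation}
which also gives a meaning to the left-hand side where $u=0$. The main result of~\cite{BM1}, stated separately for the two signs as Theorems~1.1 and~1.4 of the arXiv version, is the following.

\begin{theorem}[Monotonicity-Rigidity Theorem]\label{thm:main}
Let $(M,g_0,u)$ be a static solution for which Normalization~\ref{norm} and Assumption~\ref{ass} hold. Then $|\D u|^2\leq\ep(1-u^2)$ in $M$, and we have the following.
\begin{itemize}
\item[(i)] $U_p$ is continuous for all $p\geq1$.
\item[(ii)] $\ep\,U_1$ is nonincreasing. If it takes some value twice, the solution is isometric to the model.
\item[(iii)] For $p\geq3$, $U_p$ is differentiable, and for all $t\in I$
\begin{align}
-\ep\,U_p'(t)&=\frac{(p-1)\,t}{\rho^{\,n+p-1}}\int_{\{u=t\}}\!|\D u|^{p-2}\Big[\ep\,\frac{|\D u|\,\HHH}{u}+\frac{np}{p-1}-\frac{n+p-1}{p-1}\,P\Big]\rmd\sigma\notag\\
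&=\frac{(p-1)\,t}{\rho^{\,n+p-1}}\int_{\{u=t\}}\!|\D u|^{p-2}\Big[n-1-\ep\,\Ric(\nu,\nu)+\frac{n+p-1}{p-1}(1-P)\Big]\rmd\sigma\notag\\
&\geq\frac{n\,t}{\rho^{\,n+p-1}}\int_{\{u=t\}}\!|\D u|^{p-2}(1-P)\,\rmd\sigma\,\geq\,0\,.\label{eq:first}
\end{align}
If $U_p'(t)=0$ for some $t>0$ and $p\geq3$, the solution is isometric to the model.
\item[(iv)] Let $\Lambda>0$ and $p\geq3$. Then $U_p'(t)\to0$ as $t\to0^+$, and $U_p''(0):=\lim_{t\to0^+}U_p'(t)/t$ satisfies
\begin{align*}
-U_p''(0)&=(p-1)\int_{\pa M}|\D u|^{p-2}\Big[\frac{\RRR^{\pa M}-(n-1)(n-2)}{2}+\frac{n+p-1}{p-1}\,w\Big]\rmd\sigma\\
&\geq n\int_{\pa M}|\D u|^{p-2}\,w\,\rmd\sigma\,\geq\,0\,,
\end{align*}
where $\RRR^{\pa M}$ is the scalar curvature of $\pa M$. If $U_p''(0)=0$, the solution is isometric to the model.
\item[(v)] Let $\Lambda<0$ and $p\geq3$, and assume the conditions of Remark~\ref{rem:cc}. Then $V_p(\tau)=U_p(\sqrt{1+\tau^{-2}})$ satisfies
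\begin{align*}
-\lim_{\tau\to0^+}V_p''(\tau)&=(p-1)\int_{\pa_\infty M}\Big[\frac{(n-1)(n-2)-\RRR_g^{\pa_\infty M}}{2(n-1)}+\frac{n(p+1)}{2(p-1)}\,w\Big]\rmd\sigma_g\\
&\geq n\int_{\pa_\infty M}w\,\rmd\sigma_g\,\geq\,0\,,
\end{align*}
where $\RRR_g^{\pa_\infty M}$ is the scalar curvature of the metric induced by $g$ on $\pa_\infty M$.
\end{itemize}
\end{theorem}

We deduce it from the next statement, which is essentially due to the same authors. In~\cite[Theorem~2.1]{BM2} they show that, for $\Lambda>0$, only the model satisfies both Normalization~\ref{norm} and Assumption~\ref{ass}. That paper also contains an analogue for $\Lambda<0$.

\begin{theorem}\label{thm:rigid}
Let $(M,g_0,u)$ be a static solution for which Assumption~\ref{ass} holds. If $w\leq0$ at some point of $\Mo$, then the solution is isometric to the model.
\end{theorem}

So the functions $U_p$ in Theorem~\ref{thm:main} are in fact constant. They need not be constant once the normalization is dropped, and we record the following complement.

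\begin{theorem}\label{thm:free}
The gradient bound and statements {\rm(i)--(iv)} of Theorem~\ref{thm:main} remain true without Normalization~\ref{norm}.
\end{theorem}

This applies to every static solution with $\Lambda>0$, after $u$ is multiplied by a suitable positive constant.

\subsection{Strategy of the proof.}
The proof in~\cite{BM1} uses the conformal method of Agostiniani and Mazzieri~\cite{AM}. It rests on weighted integral identities for the metric $g_0/\rho^2$, on the analyticity of $u$, and on structure results for singular level sets.

The shortest earlier route that we know goes through~\cite{BM2}. It starts from the inequality $\dive(\D w/u)\leq0$, which follows from an identity of Shen~\cite{Shen}; see also~\cite{BGH}. For $\Lambda>0$ it continues as follows (a recent account, in greater generality, is~\cite[Section~3]{BMR}). One shows that $\pa M$ is a regular, totally geodesic level set, applies the weak maximum principle on the sets $\{u>\delta\}$, and lets $\delta\to0$. One then applies the strong maximum principle, and concludes by the theorem of Obata~\cite{Obata} or its version with boundary~\cite{Reilly}. For $\Lambda<0$ the last step calls for a hyperbolic counterpart, such as~\cite[Lemma~3.3]{Qing}.

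We start from the same inequality, and the idea that it forces $w$ to vanish belongs to~\cite{BM2}. What we simplify is the rest of the argument, which is reduced to two computations in polar coordinates, each valid for both signs of $\Lambda$.

The first takes place in a small ball around a minimum point of $w$. It is the classical mean value argument for superharmonic functions, with Gronwall's inequality absorbing the variable coefficients. It proves the one case of the strong maximum principle that is needed, and the boundary analysis, the exhaustion and the weak maximum principle drop out. The second integrates $\DD u=-\ep\,u\,g_0$ along geodesics, as Obata did. Here the relation $w=0$ shows at once that the exponential map is injective, and the properness of $u$ shows that it is onto. Thus no rigidity theorem is quoted, and completeness and cut points need no discussion.

\subsection{Summary.}
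Section~\ref{sec:reduction} reduces Theorem~\ref{thm:main} to Theorem~\ref{thm:rigid}, which is proved in Section~\ref{sec:proof}. These two sections form the whole proof of the main theorem. Appendix~\ref{sec:app}, which they do not use, proves Theorem~\ref{thm:free}.

\section{Proof of Theorem~\ref{thm:main} after Theorem~\ref{thm:rigid}}\label{sec:reduction}

By Normalization~\ref{norm}, $u$ has an interior extremum where $u=1$ and $\D u=0$. At that point $w=0$, so by Theorem~\ref{thm:rigid} the solution is the model~\eqref{eq:model}. This proves all the rigidity assertions.

On the model we have $w=0$, $P=1$ and $\Ric=\ep(n-1)g_0$, and $\{u=t\}$ is a round sphere of radius $\rho$ on which $|\D u|=\rho$. Hence $U_p\equiv|\Sph^{n-1}|$, which gives (i) and (ii). The two brackets in~\eqref{eq:first} agree by~\eqref{eq:H}, and the second one vanishes. So every member of~\eqref{eq:first} is zero, and (iii) holds.

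For the metric $g=g_0/\rho^2$, each level set is a unit round sphere. If $\Lambda>0$, this includes $\pa M$, where $g=g_0$, and so $\RRR^{\pa M}=(n-1)(n-2)$. If $\Lambda<0$, the level sets of the defining function $1/\rho$ converge smoothly to $\pa_\infty M$, and so $\RRR_g^{\pa_\infty M}=(n-1)(n-2)$ by continuity. Thus every member of the formulas in (iv) and (v) is zero as well. \qed

\section{Proof of Theorem~\ref{thm:rigid}}\label{sec:proof}

\subsection{Shen's identity.}
We recall its derivation, as in~\cite[Lemma~3.1]{GW}. Tracing~\eqref{eq:static} shows that the scalar curvature is $\ep\,n(n-1)$. Hence $E=\Ric-\ep(n-1)g_0$ is trace-free and, by the contracted Bianchi identity, divergence-free. The first equation in~\eqref{eq:static} reads $\DD u=u\,(E-\ep g_0)$. Therefore
\begin{equation}\label{eq:shen}
\D w=-2u\,E(\D u)\,,\qquad \dive\big(E(\D u)\big)=\langle E,\DD u\rangle=u\,|E|^2\,.
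\end{equation}
In particular, $\dive(\D w/u)=-2u|E|^2\leq0$ in $\Mo$.

\subsection{The function $w$ vanishes.}
By hypothesis, $m=\inf_{\Mo}w\leq0$. This infimum is attained in $\Mo$. If $m=0$, it is attained at the given point. If $m<0$, it is attained because, by Assumption~\ref{ass}, $\{w\leq-\delta\}$ is a compact subset of $\Mo$ for every $\delta>0$.

Let $y\in\Mo$ be any point with $w(y)=m$. In geodesic polar coordinates on a small closed ball around $y$, write $u^{-1}\rmd\mu=J\,r^{n-1}\,\rmd r\,\rmd\theta$. The function $J$ is positive and smooth in the normal coordinates $r\theta$, so $\pa_rJ\leq CJ$ for some constant $C$. Set
\[
A(r)=\int_{\Sph^{n-1}}(w-m)\,J\,\rmd\theta\,\geq\,0\,.
\]
By the divergence theorem,
\[
A'(r)=r^{1-n}\int_{B_r(y)}\dive\Big(\frac{\D w}{u}\Big)\,\rmd\mu+\int_{\Sph^{n-1}}(w-m)\,\pa_rJ\,\rmd\theta\,\leq\,C\,A(r)\,.
\]
So $e^{-Cr}A(r)$ is nonincreasing. Since $A(0)=0$, we get $A\equiv0$, that is, $w=m$ near $y$. Thus $\{w=m\}$ is open and closed in $\Mo$, and $w\equiv m$. Assumption~\ref{ass} forces $m=0$, and~\eqref{eq:shen} gives $E\equiv0$. We have obtained
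\begin{equation}\label{eq:two}
|\D u|^2=\ep\,(1-u^2)\,,\qquad \DD u=-\ep\,u\,g_0\,.
\end{equation}

\subsection{The isometry.}
Let $x_0\in\Mo$ be a maximum point of $\ep u$. Then $\D u(x_0)=0$, so $u(x_0)=1$ by~\eqref{eq:two}. Along a unit speed geodesic $\gamma(r)=\exp_{x_0}(r\theta)$ we have $(u\circ\gamma)''=-\ep\,u\circ\gamma$, whence
\begin{equation}\label{eq:u}
u(\gamma(r))=c(r)\,.
\end{equation}
Since $u:\Mo\to(0,+\infty)$ is proper, $\gamma$ exists in $\Mo$ for all $r<\ell$. So $\Psi=\exp_{x_0}$ maps the ball $B=\{|v|<\ell\}\subseteq T_{x_0}M$ into $\Mo$. By~\eqref{eq:u}, the map $\Psi:B\to\Mo$ is proper.

Along $\gamma$, equations~\eqref{eq:two} and~\eqref{eq:u} give $|\D u|=s(r)$ and $\langle\D u,\gamma'\rangle=-\ep\,s(r)$. Therefore
\begin{equation}\label{eq:velocity}
\gamma'(r)=-\ep\,\frac{\D u}{s(r)}\,,\qquad 0<r<\ell\,.
\end{equation}
The point $\gamma(r)$ thus determines first $r$, by~\eqref{eq:u}, then $\gamma'(r)$, and hence the geodesic. So $\Psi$ is injective.

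For $\xi\perp\theta$, let $Z(r)=d\Psi_{r\theta}(r\xi)$. Differentiating~\eqref{eq:velocity} with respect to $\theta$ in the direction $\xi$, we find
\[
\D_{\gamma'}Z=-\frac{\ep}{s}\,\D_Z\D u=\frac{c}{s}\,Z\,.
\]
As $s'=c$, the field $Z/s$ is parallel along $\gamma$, and it tends to $\xi$ as $r\to0$. Hence $Z\perp\gamma'$ and $|Z|=s\,|\xi|$, which means that
\[
\Psi^*g_0=dr\otimes dr+s(r)^2g_{\Sph^{n-1}}\,.
\]
In particular $\Psi$ is a local diffeomorphism, so its image is open. The image is also closed in $\Mo$, by properness. Thus $\Psi$ identifies $(\Mo,g_0,u)$ with~\eqref{eq:model}. If $\ep=1$, the geodesics $\gamma$ are integral curves of $-\D u/|\D u|$, which by~\eqref{eq:two} is smooth up to $\pa M$ and transverse to it. So the identification extends smoothly to the boundary. \qed

\appendix

\section{Monotonicity without the normalization}\label{sec:app}

Here we prove Theorem~\ref{thm:free}. Formula~\eqref{eq:divY} below is the identity behind the second integral identity of~\cite[Section~5]{BM1}, obtained directly from~\eqref{eq:shen}. For $\Lambda=0$, the conformal change was replaced by a divergence identity in~\cite{CCLS}.

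\subsection{An integral identity.}
A standard cut-off deals with the critical points. Put $M'=\{\D u\neq0\}$, and for $t\in I$ let
\[
\Sigma_t=M'\cap\{u=t\}\,,\qquad \Omega_t=M'\cap\{\ep u>\ep t\}\,.
\]
The set $\Omega_t$ is relatively compact in $M$, and $M'$ is dense because $\Delta u\neq0$ in $\Mo$. The integrands in the definition of $U_p$ and in (iii) and (iv) carry a positive power of $|\D u|$ and are taken to be zero at critical points. So those integrals are integrals over $\Sigma_t$.

\begin{lemma}\label{le:flux}
Let $X$ be a smooth vector field on $M'$ such that $|X|/|\D u|$ and $\dive X$ are bounded on $M'\cap K$ for every compact $K\subseteq M$. Then
\[
\int_{\Sigma_t}\langle X,\nu\rangle\,\rmd\sigma=-\ep\int_{\Omega_t}\dive X\,\rmd\mu
\]
for all $t\in I$, and both sides are continuous in $t$.
\end{lemma}

\begin{proof}
Take a smooth nondecreasing function $\chi$, equal to $0$ on $[0,1]$ and to $1$ on $[2,+\infty)$, and let $\chi_\delta=\chi(|\D u|/\delta)$. The formula holds for $\chi_\delta X$ by the usual divergence theorem. On $\Omega_t$, the term $\langle\D\chi_\delta,X\rangle$ is supported in $\{\delta\leq|\D u|\leq2\delta\}$ and is bounded independently of $\delta$. So the right-hand side converges as $\delta\to0$. For $X=\D u$, monotone convergence now shows that $|\D u|$ is integrable on $\Sigma_t$. For general $X$, the left-hand side then converges by dominated convergence. Continuity follows because each $\Sigma_t$ is a smooth hypersurface, and so has zero volume.
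\end{proof}

\subsection{Proof of Theorem~\ref{thm:free}.}
The model was treated in Section~\ref{sec:reduction}. For any other solution, Theorem~\ref{thm:rigid} gives $w>0$ in $\Mo$. This proves the gradient bound. It also shows that $\rho^2=\ep(1-u^2)>0$ on all of $M$, and that $P=1-w/\rho^2<1$ in $\Mo$. By~\eqref{eq:shen}, the field $Y=\rho^2E(\D u)-\ep\,w\,\D u$ satisfies
\[
\D P=2u\,\rho^{-4}\,Y\,,\qquad \dive Y=u\,\big(\rho^2|E|^2+n\,w\big)\,.
\]
On $M'$, define $X_p=\rho^{-n}P^{\frac{p-1}{2}}\D u$ and $Y_p=P^{\frac{p-3}{2}}Y$. Then
\begin{align}
\dive X_p&=u\,\rho^{-n}\Big[(p-1)\,\rho^{-4}\langle Y_p,\D u\rangle-\ep\,n\,P^{\frac{p-1}{2}}(1-P)\Big]\,,\label{eq:divX}\\
\dive Y_p&=u\,P^{\frac{p-3}{2}}\Big[\rho^2|E|^2+n\,w+(p-3)\,\frac{|Y|^2}{\rho^4P}\Big]\,.\label{eq:divY}
\end{align}
Since $|Y|\leq C|\D u|$ on compact sets, Lemma~\ref{le:flux} applies to $X_p$ for $p\geq1$ and to $Y_p$ for $p\geq3$.

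The flux of $X_p$ through $\Sigma_t$ is $U_p(t)$. Hence $U_p$ is continuous, and for $a<b$ in $I$
\begin{equation}\label{eq:diff}
U_p(b)-U_p(a)=\int_{M'\cap\{a<u<b\}}\dive X_p\,\rmd\mu\,.
\end{equation}
As $\ep\dive X_1<0$ in $M'\cap\Mo$, the function $\ep\,U_1$ is strictly decreasing. This proves (i) and (ii).

Let $p\geq3$. By~\eqref{eq:divX},~\eqref{eq:diff} and the coarea formula, $-\ep\,U_p$ is an indefinite integral of
\begin{equation}\label{eq:der}
\frac{(p-1)\,t}{\rho^{\,n+4}}\int_{\Sigma_t}\langle-\ep\,Y_p,\nu\rangle\,\rmd\sigma+\frac{n\,t}{\rho^2}\,\big(U_{p-2}(t)-U_p(t)\big)\,.
\end{equation}
This function is continuous by Lemma~\ref{le:flux}, so it equals $-\ep\,U_p'(t)$ for every $t\in I$. Its second term is the expression in the last line of~\eqref{eq:first}, and
\[
\langle-\ep\,Y_p,\nu\rangle=\rho^{5-p}\,|\D u|^{p-2}\big[\,n-1-\ep\,\Ric(\nu,\nu)+1-P\,\big]\,.
\]
With~\eqref{eq:H}, this gives the equalities in~\eqref{eq:first}. The integral in~\eqref{eq:der} equals $\int_{\Omega_t}\dive Y_p\,\rmd\mu$, which is strictly positive by~\eqref{eq:divY}. This gives the inequalities in~\eqref{eq:first} and shows that $U_p'(t)\neq0$ for $t>0$. So (iii) holds.

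Finally, let $\Lambda>0$. Divide~\eqref{eq:der} by $t$ and let $t\to0^+$, using the continuity in Lemma~\ref{le:flux}. Since $\DD u=0$ on $\pa M$, the hypersurface $\Sigma_0$ is totally geodesic, and the Gauss equation gives $2\,\Ric(\nu,\nu)=n(n-1)-\RRR^{\pa M}$ on it. We obtain the formulas in (iv), together with $U_p''(0)<0$. \qed

\end{document}
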